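\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Spec{\operatorname{Spec}}
\def\ka{\kappa}
\def\LL{\mathbb{L}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\cS{\mathcal{S}}

\title[The integral identity and two flips]{\bf A proof of the integral identity conjecture by two flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the integral identity of Kontsevich and Soibelman. It treats regular and formal functions together, works over every field of characteristic zero, and does not need the localization used by L\^e. The identity is the difference of two instances of one formula, which describes the change of motivic nearby cycles under a standard flip. That formula is read off from a resolution of singularities.
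\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Fix a field $\ka$ of characteristic zero. For a $\ka$-variety $S$, let $\mathscr M_S^{\hat\mu}$ be the Grothendieck ring of $S$-varieties with good $\hat\mu$-action, with $\LL=[\A^1]$ inverted (see \cite{DL}). For $\alpha\in\mathscr M_S^{\hat\mu}$ and a locally closed subvariety $C\subset S$, we obtain $\int_C\alpha\in\mathscr M_{\ka}^{\hat\mu}$ by restricting $\alpha$ to $C$ and forgetting the morphism to $C$. This integral is additive in $C$. If a morphism $q:S'\to S$ restricts to a Zariski locally trivial fibration $C'\to C$ with fiber $F$, then
\begin{equation}\label{fibration}
\int_{C'}q^*\alpha=[F]\int_C\alpha.
\end{equation}

\subsection{}\label{classical}
Let $f$ be a regular function on a smooth variety $\mathscr X$, with zero locus $\mathscr X_0$. Choose a resolution $Y\to\mathscr X$, that is, a proper morphism which is an isomorphism over $\{f\neq0\}$, with $Y$ smooth, such that $f$ cuts out on $Y$ a divisor $\sum_{i\in J}N_iE_i$ with simple normal crossings (snc). For nonempty $I\subset J$, put
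$$E_I=\bigcap_{i\in I}E_i,\qquad E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j,\qquad m_I=\gcd(N_i)_{i\in I}.$$
Near a point of $E_I^\circ$ we have $f=\epsilon\prod_{i\in I}s_i^{N_i}$, where $\epsilon$ is a unit and $s_i$ is an equation of $E_i$. The covers $\xi^{m_I}\epsilon=1$ glue to a $\mu_{m_I}$-cover $\tilde E_I^\circ\to E_I^\circ$: replacing $s_i$ by $\eta_is_i$ multiplies $\xi$ by $\prod\eta_i^{N_i/m_I}$. By Denef-Loeser \cite[Thm.~3.3.1, Def.~3.5.3]{DL}, the element
\begin{equation}\label{formula}
\sum_{\emptyset\neq I\subset J}(1-\LL)^{|I|-1}[\tilde E_I^\circ]
\end{equation}
of $\mathscr M_{\mathscr X_0}^{\hat\mu}$ does not depend on $Y$. It is the {\it motivic nearby cycles} $\cS_f$, and its restriction $\cS_{f,\mathbf x}$ to a point $\mathbf x$ is the {\it motivic Milnor fiber}. We allow the $E_i$ to be disconnected, which does not change (\ref{formula}). Over a component of $\mathscr X$ on which $f$ vanishes identically, $Y$ is empty and $\cS_f=0$.

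For a generically smooth special formal $\ka[[t]]$-scheme with structural morphism $\mathfrak f$, the class $\cS_{\mathfrak f}$ is defined by the same sum, formed on a resolution of the formal scheme (see \cite{KS,Le2}, and also \cite{Ni,LN2}).

\subsection{}
The construction of motivic Donaldson-Thomas invariants in \cite{KS} relies on the following statement. Write $(x,y,z)$ for the coordinates on $\A^d=\A^{d_1}\times\A^{d_2}\times\A^{d_3}$.

\begin{conjecture}[Kontsevich-Soibelman {\cite[Sec.~4.4]{KS}}]\label{conj}
Suppose that $f\in\ka[[x,y,z]]$ has no constant term and that $f(\tau x,\tau^{-1}y,z)=f(x,y,z)$ for all $\tau\in\ka^\times$. Denote by $f_{\mathfrak X}$ the function $f$ on the completion $\mathfrak X$ of $\A^d$ along $\A^{d_1}$, and by $f_{\mathfrak Z}$ the function $f(0,0,z)$ on the completion $\mathfrak Z$ of $\A^{d_3}$ at $0$. Then
$$\int_{\A^{d_1}}\cS_{f_{\mathfrak X}}=\LL^{d_1}\cS_{f_{\mathfrak Z}}\quad\text{in }\mathscr M_\ka^{\hat\mu}.$$
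\end{conjecture}

After treating special cases in \cite{Le1}, L\^e \cite{Le2} proved the regular and the formal version for algebraically closed $\ka$, with all $1-\LL^i$ inverted. His tools were Hrushovski-Kazhdan integration and integration on formal schemes. For regular functions, Nicaise-Payne \cite{NP} shortened the proof and removed the localization, by establishing a tropical Fubini theorem for the Hrushovski-Kazhdan volume, and L\^e-Nguyen \cite{LN1} allowed any $\ka$. Nguyen \cite{Ng} proved the full conjecture by developing equivariant motivic integration on special rigid varieties. There are further approaches through nearby cycles on stacks (Bu \cite{Bu}), motivic homotopy theory (Pham \cite{Ph}) and jets (Zhang \cite[Sec.~5.9]{Zh}). A proof by Maulik, using a residue formula, is announced in \cite{NP}.

\subsection{}
We prove both versions by a single argument.

\begin{theorem}\label{regular}
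If the series $f$ of Conjecture \ref{conj} is a polynomial, then $\int_{\A^{d_1}}\cS_f=\LL^{d_1}\cS_{f|_{\A^{d_3}},0}$ in $\mathscr M_\ka^{\hat\mu}$.
\end{theorem}

\begin{theorem}\label{formal}
Conjecture \ref{conj} holds over every field $\ka$ of characteristic zero.
\end{theorem}

\begin{remark}
Theorems 1.2 and 1.3 of \cite{Le2} follow by localizing. The statements above are those of \cite{LN1} and \cite{Ng}, and our contribution is the proof. We do not consider the more general weights allowed for regular functions in \cite{NP,Bu}.
\end{remark}

\subsection{}
The function $f$ descends to the quotients $\{x\ne0\}/\mathbb G_m$ and $\{y\neq0\}/\mathbb G_m$, which contain $\PP^{d_1-1}$ and $\PP^{d_2-1}$ respectively. These quotients are the two sides of a standard flip, so they have a common blow-up. It follows that the integrals of their nearby cycles over the two projective spaces differ by $([\PP^{d_1-1}]-[\PP^{d_2-1}])\cS_{f_{\mathfrak Z}}$. Now add one more $x$-variable, on which $f$ does not depend. The first integral increases by $\int_{\A^{d_1}}\cS_{f_{\mathfrak X}}$, the second is unchanged, and $[\PP^{d_1-1}]$ increases by $\LL^{d_1}$. This is the identity.

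Once the nearby cycles are known to be well defined, the only tool is resolution of singularities. The argument involves no volumes of definable sets or rigid varieties, no Fubini theorem, no generating series and no stacks. It also does not need the extension of nearby cycles to the Grothendieck group. Independence of the resolution is presupposed by the conjecture itself. We nevertheless deduce the form we use from the theorem of Denef-Loeser in Section \ref{independence}, so that nothing depends on \cite{Le2} or on integration on formal schemes.

The closest earlier argument is that of Joyce-Song \cite{JS}, who derive their Behrend function identities from a blow-up formula for Euler characteristics of Milnor fibers. Proposition \ref{flip} is a motivic analogue of the second of those identities. Weighted blow-ups appear in the motivic setting in \cite{Bu}. For regular functions, Lemma \ref{blowup} is the blow-up relation of Bittner \cite{Bi}, and the flip is the basic example of variation of quotients \cite{Th}. The step we have not found in the literature is the comparison of two flips. It yields the identity with no factor $\LL-1$ to cancel.

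\section{Preliminaries on motivic nearby cycles}\label{prelim}
\subsection{Notation}
Let $u$ be a finite tuple of variables, put $W=\Spec\ka[u]$ and $A=\ka[[u]]$, and fix $g\in A$ with $g(0)=0$. All $A$-schemes are assumed separated and of finite type, so they are excellent. For an $A$-scheme $X$, the reduced fiber $X_0$ over the closed point of $\Spec A$ is a $\ka$-variety.

Suppose that $X$ is regular outside $\{g=0\}$. A {\it resolution} of $X$ is a proper morphism $Y\to X$ which is an isomorphism over $\{g\neq0\}$, with $Y$ regular, such that $g$ cuts out on $Y$ an snc divisor $\sum N_iE_i$. We use Hironaka's theorem in the following form \cite[Thms.~1.1.9 and 1.1.11]{Te}.
\begin{itemize}
\item[(R1)] $X$ has a resolution which is a composition of blow-ups with centers in $\{g=0\}$.
\item[(R2)] If $Z\subset X$ is a regular closed subscheme, then after further such blow-ups the closure of $Z\cap\{g\neq0\}$ in $Y$ is regular and has simple normal crossings with $\sum E_i$.
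\end{itemize}
For regular $X$, form the covers $\tilde E_I^\circ$ of a resolution as in Subsection \ref{classical}, and put
$$\cS_X=\sum_{\emptyset\neq I\subset J}(1-\LL)^{|I|-1}[\tilde E_I^\circ\times_XX_0]\ \in\mathscr M_{X_0}^{\hat\mu}.$$
This does not depend on the resolution (Proposition \ref{welldefined}).

If $X$ is a smooth $\ka$-variety with a morphism to $W$, then $X_A=X\times_W\Spec A$ is regular, because $\Spec A\to W$ is a regular morphism. We abbreviate $\cS_{X_A}$ to $\cS_X$, a class over the fiber of $X$ at $0\in W$. This base change preserves smooth morphisms and blow-ups, so the next two lemmas apply to such varieties.

\subsection{Smooth morphisms and blow-ups}
\begin{lemma}\label{smooth}
If $q:X'\to X$ is a smooth morphism of regular $A$-schemes, then $\cS_{X'}=q^*\cS_X$.
\end{lemma}

\begin{proof}
A resolution of $X$ pulls back to a resolution of $X'$, together with its strata, multiplicities and covers.
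\end{proof}

\begin{lemma}\label{blowup}
Let $\pi:\tilde X\to X$ be the blow-up of a regular $A$-scheme along a regular closed subscheme $Z$ of pure codimension $c\geq1$. For every subvariety $C\subset Z_0$,
$$\int_{\pi^{-1}(C)}\cS_{\tilde X}=\int_C\cS_X+([\PP^{c-1}]-1)\int_C\cS_Z.$$
\end{lemma}

\begin{proof}
Choose $h:Y\to X$ as in (R2), and let $Z'\subset Y$ be the closure of $Z\cap\{g\ne0\}$. No component of $Z'$ lies in any $E_i$. Hence, at each point of $Z'$, suitable equations $r_1,\dots,r_c$ of $Z'$ and the equations $s_i$ of the $E_i$ through that point together form part of a regular system of parameters. In particular $Z'\to Z$ is a resolution, and its strata and covers are the restrictions of those of $Y$. With $D=h^{-1}(C)$, we therefore have
\begin{equation}\label{restrict}
\int_C\cS_X=\int_D\cS_Y,\qquad \int_C\cS_Z=\int_{D\cap Z'}\cS_Y.
\end{equation}

Let $\rho:\tilde Y\to Y$ be the blow-up along $Z'$. Locally it is given by the equations $r_jT_k=r_kT_j$ in $Y\times\PP^{c-1}$. So $\rho^{-1}(E_I)$ is the blow-up of $E_I$ along $E_I\cap Z'$, and is regular of codimension $|I|$. Thus $g$ cuts out on $\tilde Y$ the snc divisor $\sum N_i\rho^{-1}(E_i)$, and $\cS_{\tilde Y}=\rho^*\cS_Y$.

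The schemes $\tilde X$ and $\tilde Y$ are proper over $X$ and coincide over $\{g\neq0\}$. Applying (R1) to the closure of this common open set in $\tilde X\times_X\tilde Y$ gives a resolution of both. Computing on it, we get the first equality in
$$\int_{\pi^{-1}(C)}\cS_{\tilde X}=\int_{\rho^{-1}(D)}\cS_{\tilde Y}=\int_{D\setminus Z'}\cS_Y+[\PP^{c-1}]\int_{D\cap Z'}\cS_Y.$$
The second is (\ref{fibration}), since $\rho$ is an isomorphism away from $Z'$ and is the projectivized normal bundle over $Z'$. Now use (\ref{restrict}).
\end{proof}

\section{Proof of the regular and formal versions (Theorems \ref{regular} and \ref{formal})}
\subsection{Data from the series $f$}
Since $\ka$ is infinite, each monomial of $f$ has the same degree in $x$ as in $y$. It is therefore a monomial in the products $x_iy_j$ and in $z$. Choosing one such expression for each monomial, we write
$$f(x,y,z)=g\big((x_iy_j)_{i,j},z\big),\qquad g\in\ka[[w,z]],$$
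where $w=(w_{ij})$ is a $d_1\times d_2$ matrix of variables. If $f$ is a polynomial, so is $g$. We apply Section \ref{prelim} with $u=(w,z)$. Map $V=\A^d$ to $W$ by $(x,y,z)\mapsto((x_iy_j),z)$, and map $\A^{d_3}$ to $W$ by $z\mapsto(0,z)$. The fiber of $\A^{d_3}$ over $0$ is a point, so $\sigma=\cS_{\A^{d_3}}$ lies in $\mathscr M_\ka^{\hat\mu}$. We claim that both theorems amount to the equality
\begin{equation}\label{goal}
\int_{\A^{d_1}}\cS_V=\LL^{d_1}\sigma.
\end{equation}

Indeed, the completion of $V_A$ along $\A^{d_1}$ is $\mathfrak X$, and $g$ induces $f_{\mathfrak X}$ on it. Take a resolution of $V_A$ as in (R1) and complete it along the preimage of $\A^{d_1}$. Completion of excellent schemes preserves regularity, so the result is a resolution of $\mathfrak X$, with the same strata and covers over $\A^{d_1}$. Hence $\cS_{f_{\mathfrak X}}=\cS_V|_{\A^{d_1}}$, and likewise $\cS_{f_{\mathfrak Z}}=\sigma$. If $f$ is a polynomial, a resolution of $f$ on $V$ pulls back to a resolution of $V_A$. Hence $\cS_f|_{\A^{d_1}}=\cS_V|_{\A^{d_1}}$, and likewise $\cS_{f|_{\A^{d_3}},0}=\sigma$.

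If $d_1d_2=0$, then $V\to W=\A^{d_3}$ is smooth, and (\ref{goal}) follows from Lemma \ref{smooth} and (\ref{fibration}). From now on, $d_1,d_2\geq1$.

\subsection{The flip}
For $n\geq d_1$, let $\ell\in\PP^{n-1}$ and $\ell'\in\PP^{d_2-1}$ denote lines in $\ka^n$ and $\ka^{d_2}$, let $M\in\ka^n\otimes\ka^{d_2}$ denote an $n\times d_2$ matrix, and let $z\in\A^{d_3}$. Consider the smooth varieties
\begin{align*}
X_n^+&=\{(\ell,M,z)\mid M\in\ell\otimes\ka^{d_2}\},\\
X_n^-&=\{(\ell',M,z)\mid M\in\ka^n\otimes\ell'\},\\
\tilde X_n&=\{(\ell,\ell',M,z)\mid M\in\ell\otimes\ell'\}.
\end{align*}
We map them to $W$ by keeping $z$ and the first $d_1$ rows of $M$. In these three varieties, the locus $\{M=0,\ z=0\}$ is respectively $\PP^{n-1}$, $\PP^{d_2-1}$ and $\PP^{n-1}\times\PP^{d_2-1}$. Put
$$I_n^+=\int_{\PP^{n-1}}\cS_{X_n^+},\qquad I_n^-=\int_{\PP^{d_2-1}}\cS_{X_n^-}.$$

\begin{proposition}\label{flip}
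For every $n\geq d_1$, we have $I_n^+-I_n^-=([\PP^{n-1}]-[\PP^{d_2-1}])\,\sigma$.
\end{proposition}

\begin{proof}
The variety $X_n^+$ is a vector bundle of rank $d_2$ with zero section $Z^+=\PP^{n-1}\times\A^{d_3}$. The variety $X_n^-$ is a vector bundle of rank $n$ with zero section $Z^-=\PP^{d_2-1}\times\A^{d_3}$. Lemma \ref{smooth}, applied to the projections $Z^\pm\to\A^{d_3}$, gives
$$\int_{\PP^{n-1}}\cS_{Z^+}=[\PP^{n-1}]\sigma,\qquad \int_{\PP^{d_2-1}}\cS_{Z^-}=[\PP^{d_2-1}]\sigma.$$

The blow-up of a vector bundle along its zero section is the tautological line bundle on its projectivization. The lines in $\ell\otimes\ka^{d_2}$, like those in $\ka^n\otimes\ell'$, are the lines of the form $\ell\otimes\ell'$. So $\tilde X_n$ is both the blow-up of $X_n^+$ along $Z^+$ and the blow-up of $X_n^-$ along $Z^-$. Lemma \ref{blowup} computes the integral of $\cS_{\tilde X_n}$ over $\PP^{n-1}\times\PP^{d_2-1}$ in two ways:
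$$I_n^++([\PP^{d_2-1}]-1)[\PP^{n-1}]\sigma=I_n^-+([\PP^{n-1}]-1)[\PP^{d_2-1}]\sigma.$$
Rearranging gives the proposition.
\end{proof}

\subsection{Conclusion}
We compare the cases $n=d_1$ and $n=d_1+1$. Deleting the last row of $M$ defines a $W$-morphism $X_{d_1+1}^-\to X_{d_1}^-$. It is a line bundle, hence smooth, and it is the identity on $\PP^{d_2-1}$. By Lemma \ref{smooth},
\begin{equation}\label{minus}
I_{d_1+1}^-=I_{d_1}^-.
\end{equation}

For $X_{d_1+1}^+$, let $H\subset\PP^{d_1}$ be the hyperplane where the last coordinate vanishes, and let $p=[0:\dots:0:1]$. On the open set $\{\ell\neq p\}$, deleting the last coordinate of $\ell$ and the last row of $M$ defines a $W$-morphism to $X_{d_1}^+$. It is a base change of the linear projection $\PP^{d_1}\setminus\{p\}\to\PP^{d_1-1}$, hence smooth, and it maps $H$ isomorphically onto $\PP^{d_1-1}$.

On the open set $\{\ell\notin H\}$, there are unique $x\in\A^{d_1}$ and $y\in\A^{d_2}$ such that $(x,1)$ spans $\ell$ and $M=(x,1)\otimes y$. This identifies the open set with $V$, over $W$, and identifies $\PP^{d_1}\setminus H$ with $\A^{d_1}$. Integrating separately over $H$ and $\PP^{d_1}\setminus H$, we get from Lemma \ref{smooth}
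\begin{equation}\label{plus}
I_{d_1+1}^+=I_{d_1}^++\int_{\A^{d_1}}\cS_V.
\end{equation}

By (\ref{minus}), (\ref{plus}) and Proposition \ref{flip},
$$\int_{\A^{d_1}}\cS_V=(I_{d_1+1}^+-I_{d_1+1}^-)-(I_{d_1}^+-I_{d_1}^-)=([\PP^{d_1}]-[\PP^{d_1-1}])\,\sigma=\LL^{d_1}\sigma.$$
This is (\ref{goal}), so Theorems \ref{regular} and \ref{formal} are proved.\qed

\section{Independence of the resolution}\label{independence}
This section concerns only the definition of $\cS_X$, and a reader who accepts that nearby cycles of formal functions are well defined can omit it. We reduce to the theorem of Denef-Loeser recalled in Subsection \ref{classical}, using Artin approximation \cite[Thm.~1.10]{Ar} in the following form. For every finitely generated $\ka[u]$-subalgebra $B\subset A$, there are an \'etale $\ka[u]$-algebra $A'$ with $A'/(u)^2=A/(u)^2$ and a $\ka[u]$-homomorphism $B\to A'$ which agrees with the inclusion modulo $(u)^2$.

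\begin{proposition}\label{welldefined}
Any two resolutions $h_1:Y_1\to X$ and $h_2:Y_2\to X$ of a regular $A$-scheme give the same class $\cS_X$.
\end{proposition}

\begin{proof}
By regularity, the closed fibers of $X$, $Y_1$ and $Y_2$ are covered by finitely many open charts $\Spec A[v]/(F_1,\dots,F_e)$ such that the differentials $dF_j$, taken in all the variables $(u,v)$, are linearly independent at every point of the closed fiber of the chart. On $Y_1$ and $Y_2$, we choose the charts so small that each $E_i$ meeting a chart has an equation $s_i$ there, that $g=\epsilon\prod s_i^{N_i}$ with $\epsilon$ a unit, and that the $dF_j$ and $ds_i$ together are linearly independent at those points.

Consider $g$, the three schemes, the morphisms $h_k$, the subschemes $E_i$, the charts with their equations and factorizations, and the units relating the $s_i$ on overlaps. These finitely many data are defined over a finitely generated $\ka[u]$-subalgebra $B\subset A$. After enlarging $B$, the models over $B$ are separated, and the models of the $h_k$ are proper and are isomorphisms over $\{g\neq0\}$ \cite[8.8.2, 8.10.5]{EGA}. Base change along a homomorphism $B\to A'$ as above gives proper morphisms $h_k':Y_k'\to X'$ of $\ka$-schemes of finite type, and a regular function $g'$ on $X'$, such that the $h_k'$ are isomorphisms over $\{g'\ne0\}$.

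Nothing has changed modulo $(u)^2$. So the fibers over $u=0$, the values of the differentials along them, and the restrictions of the strata and covers to them are the same as before. By the Jacobian criterion, $X'$ and $Y_k'$ are smooth near these fibers, and there $g'$ cuts out on $Y_k'$ the snc divisor $\sum N_iE_i'$. Since the $h_k'$ are proper, these properties hold everywhere once $X'$ is replaced by a suitable open neighborhood of $X_0$. Then $h_1'$ and $h_2'$ are resolutions of one regular function $g'$ on a smooth variety, so both sums equal $\cS_{g'}|_{X_0}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} M. Artin, {\it Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

\bibitem{Bi} F. Bittner, {\it On motivic zeta functions and the motivic nearby fiber}, Math. Z. {\bf 249} (2005), 63--83.

\bibitem{Bu} C. Bu, {\it A motivic integral identity for $(-1)$-shifted symplectic stacks}, arXiv:2405.10092.

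\bibitem{DL} J. Denef and F. Loeser, {\it Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics, Vol. I (Barcelona, 2000), Progr. Math. {\bf 201}, Birkh\"auser, 2001, 327--348.

\bibitem{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES {\bf 28} (1966).

\bibitem{JS} D. Joyce and Y. Song, {\it A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. {\bf 217} (2012).

\bibitem{KS} M. Kontsevich and Y. Soibelman, {\it Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Le1} Q. T. L\^e, {\it On a conjecture of Kontsevich and Soibelman}, Algebra Number Theory {\bf 6} (2012).

\bibitem{Le2} Q. T. L\^e, {\it Proofs of the integral identity conjecture over algebraically closed fields}, Duke Math. J. {\bf 164} (2015); arXiv:1206.5334.

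\bibitem{LN1} Q. T. L\^e and H. D. Nguyen, {\it Equivariant motivic integration and proof of the integral identity conjecture for regular functions}, Math. Ann. {\bf 376} (2020); arXiv:1802.02377.

\bibitem{LN2} Q. T. L\^e and H. D. Nguyen, {\it Equivariant motivic integration on special formal schemes}, arXiv:2206.01005.

\bibitem{Ng} H. D. Nguyen, {\it Motivic integration on special rigid varieties and the motivic integral identity conjecture}, arXiv:2208.03921.

\bibitem{Ni} J. Nicaise, {\it A trace formula for rigid varieties, and motivic Weil generating series for formal schemes}, Math. Ann. {\bf 343} (2009), 285--349.

\bibitem{NP} J. Nicaise and S. Payne, {\it A tropical motivic Fubini theorem with applications to Donaldson-Thomas theory}, Duke Math. J. {\bf 168} (2019); arXiv:1703.10228.

\bibitem{Ph} K. B. Pham, {\it The integral identity conjecture in motivic homotopy theory}, arXiv:2411.19699.

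\bibitem{Te} M. Temkin, {\it Functorial desingularization over $\mathbf Q$: boundaries and the embedded case}, Israel J. Math. {\bf 224} (2018); arXiv:0912.2570.

\bibitem{Th} M. Thaddeus, {\it Geometric invariant theory and flips}, J. Amer. Math. Soc. {\bf 9} (1996), 691--723.

\bibitem{Zh} B. Zhang, {\it Categorical motivic integration}, arXiv:2612.26371.
\end{thebibliography}

\end{document}
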